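# One bijection for all descent sets of permutations with only odd or only even cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adin, Hegedűs and Roichman proved that ascent sets of permutations with only odd cycles are equidistributed with descent sets of permutations with only even cycles (and at most one fixed point). For each set $S$, Elizalde gave a bijection between those permutations whose ascent set, respectively descent set, is *contained in* $S$. We construct a single explicit bijection that sends the ascent set *exactly* to the descent set. It runs in polynomial space and in polynomial time on average.

## 1. Introduction

Let $\mathcal O_n$ be the set of permutations of $[n]$ whose cycles all have odd length. Let $\mathcal E_n$ be the set of those whose cycles all have even length, except possibly for one fixed point. It is classical that, with $h=\lfloor n/2\rfloor$,
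$$|\mathcal O_n|=|\mathcal E_n|=n!\binom{2h}{h}4^{-h}=\Theta(n!/\sqrt n).\tag{1}$$
For $J\subseteq[n-1]$ put
$$\mathcal O_n(J)=\{\pi\in\mathcal O_n:\operatorname{Asc}\pi=J\},\qquad \mathcal E_n(J)=\{\pi\in\mathcal E_n:\operatorname{Des}\pi=J\}.$$

**Previous results.** Adin, Hegedűs and Roichman [1] proved that $|\mathcal O_n(J)|=|\mathcal E_n(J)|$, using higher Lie characters. The best bijective result I know is due to Elizalde [2] (see also [3]). For each $S\subseteq[n-1]$ he constructs a bijection
$$f_S:\{\pi\in\mathcal O_n:\operatorname{Asc}\pi\subseteq S\}\longrightarrow\{\pi\in\mathcal E_n:\operatorname{Des}\pi\subseteq S\}.$$
These maps depend on $S$ and do not send $\operatorname{Asc}$ to $\operatorname{Des}$. One example in [2] has $\operatorname{Asc}\pi=S=\{2,5,8,15\}$ and $\operatorname{Des}f_S(\pi)=\{5,8,15\}$. The related bijections in [4] and [5] also treat containment rather than equality.

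**New results.**

**Theorem 1.** *For every $n\ge1$ there is an explicit bijection $f:\mathcal O_n\to\mathcal E_n$ such that*
$$\operatorname{Des}f(\pi)=\operatorname{Asc}\pi\qquad\text{for all }\pi\in\mathcal O_n .$$
*Both $f$ and $f^{-1}$ are computed by iterating moves, each of which acts on a state of polynomial size and takes time polynomial in $n$. The average number of moves over all inputs is $O(n^2)$.*

Thus one map has the property of $f_S$ for all $S$ simultaneously, and it also matches the individual classes $\mathcal O_n(J)$ and $\mathcal E_n(J)$. The proof does not use the theorems of [1] or [2].

Gessel and Reutenauer [6, Theorem 4.1] proved that $\operatorname{Asc}$ and $\operatorname{Des}$ are equidistributed on $n$-cycles for odd $n$, and Steinhardt [4] proved the containment version bijectively. Our method gives the exact version.

**Theorem 2.** *For odd $n$ there is an explicit bijection $g$ on the $n$-cycles of $\mathfrak S_n$ with $\operatorname{Des}g(\pi)=\operatorname{Asc}\pi$. It satisfies the complexity bounds of Theorem 1.*

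The complexity bound is an essential part of Theorem 1. One can extract some exact bijection from the maps $f_S$ by applying the Garsia–Milne involution principle [7] to inclusion–exclusion. That procedure runs on the triples $(\pi,S,J)$ with $\operatorname{Asc}\pi\subseteq S\subseteq J$. There are $\sum_{\pi\in\mathcal O_n}3^{|\operatorname{Des}\pi|}$ of them, exponentially more than $|\mathcal O_n|$, so counting states gives only an exponential bound on the average time. We also use the involution principle, but on a different set, of size $O(n^2)\,|\mathcal O_n|$. I do not prove a polynomial worst-case time bound.

The idea is to convert descents into ascents one monotone block at a time. For a block of length $k$, inclusion–exclusion is confined to $k$ auxiliary indices. Its cost is exponential in $k$, and this is outweighed by the probability $1/k!$ that the block is monotone.

## 2. Links and networks

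A *signed set* is a finite set with a sign on each element. Signs multiply in Cartesian products, and $-X$ is $X$ with its signs reversed. Ordinary sets are positive.

A *link* $X\rightleftharpoons Y$, also called a sijection [8], is a perfect matching of $X\sqcup Y$ in which partners on different sides have equal signs and partners on the same side have opposite signs. A sign-preserving bijection is a link. So is an inclusion $Y\subseteq X$ together with a sign-reversing involution on $X\setminus Y$; we then say that $X\setminus Y$ *cancels*. A *move* replaces an element by its partner.

A *network* between $X$ and $Y$ is a signed set $U$ with a link $X\sqcup U\rightleftharpoons Y\sqcup U$. Its *size* is $|X|+|Y|+|U|$. We use three operations.

- Networks can be combined by disjoint union, and their sizes add.
- Networks between $X,Y$ and between $Y,Z$, with auxiliary sets $U$ and $U'$, give one between $X,Z$ with auxiliary set $U\sqcup Y\sqcup U'$. Its size is at most the sum of the two sizes.
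- A network between $X\sqcup V$ and $Y\sqcup V$ is also a network between $X$ and $Y$, of no larger size.

**Lemma 3** (involution principle). *A network between positive sets $X,Y$ defines a bijection $X\to Y$. Computing all its values takes a total number of moves at most the size of the network. The same holds for its inverse.*

*Proof.* Start at $x\in X$ and make a move. Whenever we land on a copy of an element of $U$, jump to its other copy and move again.

Consider the graph whose edges are the moves and jumps. Elements of $X\sqcup Y$ have degree one, and all others have degree two. If we reverse the signs on the right side, every edge joins opposite signs. A path component begins and ends with a move, so it has an odd number of edges. It therefore joins $X$ to $Y$. These paths are disjoint, which proves all the claims. ∎

## 3. Configurations

Fix $n\ge1$ and $J\subseteq[n-1]$. We make two passes, $\rho=1,2$. At stage $(\rho,m)$, where $0\le m\le n$, the points $1,\dots,m$ have *mode* $\rho$ and the points $m+1,\dots,n$ have mode $\rho-1$. Points of mode $1$ or $2$ are *twisted*.

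A *rung* is a pair $\{p,p+1\}$ whose points both have mode $0$ or both have mode $1$. A *band* of $\pi\in\mathfrak S_n$ is a family of disjoint rungs, permuted cyclically by $\pi$, such that the number of rungs and the number of twisted rungs are both odd. A band with $d$ rungs consists of one cycle of length $2d$ or of two cycles of length $d$.

A *configuration* consists of a permutation $\pi$, a color (red or blue) on each cycle that contains a point of mode $2$, and a set of disjoint *marked* bands. We require that

- every red cycle has odd length;
- every uncolored cycle outside the marked bands has even length.

The sign of a configuration is
$$(-1)^{\#\{\text{odd blue cycles}\}+\#\{\text{marked bands consisting of one cycle}\}}.\tag{2}$$
Points inherit the colors of their cycles. The *key* of a point $p$ is
$$\kappa(p)=\begin{cases}\pi(p)&\text{in mode }0,\\ -\pi(p)&\text{in mode 1, or in mode 2 if $p$ is red},\\ n-\pi(p)&\text{in mode 2 if $p$ is blue}.\end{cases}\tag{3}$$
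*Wall* $p\in[n-1]$ lies between the points $p$ and $p+1$. Suppose these have the same mode. The wall is a *drop* if $\kappa(p)>\kappa(p+1)$. It is *correct* if it is a drop and $p\in J$, or it is not a drop and $p\notin J$.

To *switch* a rung $\{p,p+1\}$ of a marked band, exchange $\pi(p)$ and $\pi(p+1)$. The band changes from one cycle to two, or conversely, so the sign is reversed. The exchanged values are consecutive, so no wall other than $p$ changes status.

For $m\in J\cup\{0,n\}$, let $H(\rho,m)$ be the signed set of configurations at stage $(\rho,m)$ in which all walls other than $m$ are correct. Note that $H(1,n)=H(2,0)$. Put
$$Z_n(J)=H(1,0),\qquad K_n(J)=H(2,n).$$
At stage $(1,0)$ there are no bands or colors. So $Z_n(J)$ is the ordinary set of permutations with only even cycles and descent set $J$.

Let $I=\{m+1,\dots,m+k\}\subseteq[n]$ with $k\geq1$, and let $\nu\in\{\rho-1,\rho\}$. Assign mode $\rho$ to the left of $I$, mode $\nu$ to $I$, and mode $\rho-1$ to the right of $I$. A wall is *inner* if both its points lie in $I$, and *outer* if neither does. Let $B^\nu_\rho(I)$ be the signed set of configurations in which all outer walls are correct and no inner wall is a drop.

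The main step is the following proposition, proved in Section 5.

**Proposition 4.** *There is an explicit network between $B^{\rho-1}_\rho(I)$ and $B^\rho_\rho(I)$, with polynomial-time moves. The sum of its sizes over all $J\subseteq[n-1]$ is*
$$O\!\left(\frac{24^k}{k!}\sqrt n\;n!\right),$$
*with an absolute implied constant.*

**Proposition 5.** *There is an explicit network between $Z_n(J)$ and $K_n(J)$, with polynomial-time moves. The sum of its sizes over all $J$ is $O(n^{3/2}n!)$.*

*Proof.* Fix $\rho$. Write $J\cup\{0,n\}=\{m_0<\dots<m_r\}$ and $I_{ab}=\{m_a+1,\dots,m_b\}$.

Fix $a<r$. For $a<b<r$, let $Y_b$ be the part of $B_\rho^{\rho-1}(I_{ab})$ in which wall $m_b$ is a drop. Let $Y_r=B_\rho^{\rho-1}(I_{ar})$ and $Y_{r+1}=\varnothing$. By definition,
$$Y_{a+1}=H(\rho,m_a),\qquad B_\rho^{\rho-1}(I_{ab})=Y_b\sqcup Y_{b+1}.$$
Telescoping gives the first link below. The same argument at the left end of the interval gives the second.
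$$H(\rho,m_a)\rightleftharpoons\bigsqcup_{b>a}(-1)^{b-a-1}B_\rho^{\rho-1}(I_{ab})\qquad(a<r),$$
$$H(\rho,m_b)\rightleftharpoons\bigsqcup_{a<b}(-1)^{b-a-1}B_\rho^{\rho}(I_{ab})\qquad(b>0).$$
Take the unions over $a$ and over $b$, and join the right sides by Proposition 4. This gives a network between
$$\bigsqcup_{a=0}^{r-1}H(\rho,m_a)\qquad\text{and}\qquad\bigsqcup_{b=1}^{r}H(\rho,m_b).$$
Removing the common terms gives a network between $H(\rho,0)$ and $H(\rho,n)$. Now concatenate the two passes.

Each set $H$ is contained in one of the sets $B$, and there are at most $n$ intervals of each length. The size bound follows because $\sum_k24^k/k!$ converges. ∎

## 4. Proof of Theorem 1

The case $n=1$ is trivial, so let $n\ge2$. Encode a descent set as a word in the letters $\mathtt a$ (ascent) and $\mathtt d$ (descent). For $J'\subseteq[n-2]$ and $J\subseteq[n-1]$, write $J'\prec J$ if the word of $J$ arises from that of $J'$ by inserting one letter.

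Let $\sigma\in\mathfrak S_{n-1}$. Inserting a letter into its descent word amounts to lengthening one maximal increasing run or one maximal decreasing run of $\sigma$, where runs of a single entry are included. There are $n$ such runs, and they give distinct words. So each $J'$ has exactly $n$ successors $J\succ J'$.

Insertion lemmas of the following kind are standard. We include a proof.

**Lemma 6.** *Let $\sigma\in\mathfrak S_{n-1}$.*

(a) *The $n$ ways to insert the entry $n$ into $\sigma$ produce each descent set $J\succ\operatorname{Des}\sigma$ exactly once.*

(b) *If $\sigma$ has no fixed point, the same holds for the $n$ ways to insert a fixed point.*

Inserting a fixed point means adding a fixed point $s+\frac12$, where $0\le s\le n-1$, and relabeling in increasing order.

*Proof.* There are $n$ insertions and $n$ runs, so it suffices to lengthen each run by some insertion.

(a) Insert $n$ just before a maximal decreasing run, or just after a maximal increasing run.

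(b) Call position $i$ high if $\sigma(i)>i$, and low otherwise. The first position is high and the last is low. High followed by low is a descent, and low followed by high is an ascent. An inserted fixed point is smaller than an adjacent high entry and larger than an adjacent low entry.

A maximal decreasing run consists of high positions followed by low ones. If it has no low position, it is followed by a high one. If it has no high position, it is preceded by a low one. In every case, inserting between its high and low parts lengthens it.

A maximal increasing run consists of low positions followed by high ones. If it has no high position, the next position, if any, is low. If it has no low position, the previous position, if any, is high. Inserting between its two parts lengthens it. ∎

Part (b) gives a bijection
$$\mathcal E_n(J)\;\cong\; Z_n(J)\sqcup\bigsqcup_{J'\prec J}Z_{n-1}(J').\tag{4}$$

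An element of $K_n(J)$ has no marks, and all its cycles are colored. It is determined by its set of red points and by the relative orders of $\pi$ on the red points and on the blue points. Let $r$ be the number of red points, and let $w\in\mathfrak S_n$ have the same relative order as the keys. Red keys are smaller than blue keys. Hence $K_n(J)$ is identified with the set of pairs $(w,r)$, where $0\le r\le n$, such that

- $\operatorname{Des}w=J$;
- the entries of $w$ that are at most $r$ form, after the substitution $v\mapsto r+1-v$, a permutation in $\mathcal O_r$.

Here $\mathcal O_0$ consists of the empty permutation. The sign of $(w,r)$ is $(-1)^{n-r}$.

The pairs with $r=n$ form a copy of $\mathcal O_n(J)$. By Lemma 6(a), deleting the entry $n$ is a sign-reversing bijection from the other pairs onto $\bigsqcup_{J'\prec J}K_{n-1}(J')$. Thus
$$\mathcal O_n(J)\;\rightleftharpoons\;K_n(J)\sqcup\bigsqcup_{J'\prec J}K_{n-1}(J').\tag{5}$$

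Proposition 5 joins the right sides of (4) and (5). We obtain a network between the positive sets $\mathcal O_n(J)$ and $\mathcal E_n(J)$. **Define $f(\pi)$ by the walk of Lemma 3 in this network, with $J=\operatorname{Asc}\pi$.**

Each $J'$ has $n$ successors, so the total size of these networks is
$$O(n^{3/2}n!)+n\cdot O\big(n^{3/2}(n-1)!\big)=O(n^{3/2}n!).$$
By (1) and Lemma 3, the average number of moves is $O(n^2)$. ∎

## 5. Proof of Proposition 4

Fix $\rho$ and $I=\{m+1,\dots,m+k\}$, and write $B^\nu=B_\rho^\nu(I)$. We construct links
$$B^\nu\rightleftharpoons X_0^\nu\rightleftharpoons X_1^\nu\rightleftharpoons X_2^\nu\rightleftharpoons X_3^\nu\rightleftharpoons X_4,\tag{6}$$
where $X_4$ does not depend on $\nu$. The chains for the two values of $\nu$ then form the network.

At most one marked rung has exactly one point in $I$, since the points on one side of $I$ have mode different from $\nu$. Switching that rung cancels the configurations that have one. Let $X_0^\nu$ be the set of remaining configurations.

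### 5.1 Frames and swaps

Let $q:[n]\setminus I\to[n]$ be an injection. Its directed graph consists of cycles and $k$ paths. Each path ends at a point of $I$, and may consist of that point alone. The *starts* of the paths are the points outside the image of $q$.

A *loose frame* consists of such a $q$, a color on each component that contains a point of mode $2$ outside $I$, and a set of disjoint marked bands made of cycles of $q$. The cycles must satisfy the two conditions imposed on configurations. The sign is given by (2), applied to the cycles of $q$. Keys outside $I$ are given by (3), with $q$ in place of $\pi$. A *frame* is a loose frame whose outer walls are all correct. None of this depends on $\nu$.

Number the paths $1,\dots,k$ in increasing order of their starts. Define $\sigma\in\mathfrak S_k$ by letting path $j$ end at $m+\sigma(j)$. The *type* $t_j$ of path $j$ records three things:

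- its *weight* $\lambda_j$, the number of its points;
- its *twist* $\tau_j$, the number of its twisted points outside $I$;
- its color, if it has one.

Let $F(t,\sigma)$ be the signed set of frames with type sequence $t=(t_1,\dots,t_k)$ and permutation $\sigma$. Below, $t$ ranges over the type sequences of loose frames. Colors occur only for $\rho=2$, and in that pass $\tau_j=\lambda_j-1$ for all $j$.

Call two points outside $I$ *neighbors* if they are consecutive integers and, in case their mode is $2$, have the same color. Consecutive points outside $I$ always have the same mode.

Fix a frame and $i\in[k-1]$. Follow two paths backwards from $x_0=m+i$ and $y_0=m+i+1$, putting $x_a=q^{-1}(x_{a-1})$ and $y_a=q^{-1}(y_{a-1})$. Let $h\ge0$ be maximal such that $x_a,y_a$ exist and are neighbors for all $1\le a\le h$. Call the two paths *parallel* if $x_h$ and $y_h$ are both starts. Parallel paths have consecutive indices and equal types.

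If the paths are not parallel, the *swap at $i$* exchanges the labels $x_a$ and $y_a$ for $0\le a\le h$. Each path keeps its color. This operation is modeled on the switches in Elizalde's work on cyclic permutations [9]. Write $s_i$ for the transposition $(i\ \ i+1)$.

**Lemma 7.** *The swap at $i$ is a sign-preserving involution on the frames in which the paths ending at $m+i$ and $m+i+1$ are not parallel. It preserves $t$, replaces $\sigma$ by $s_i\sigma$, and leaves all other components unchanged.*

*Proof.* The arrows $x_a\to x_{a-1}$ and $y_a\to y_{a-1}$, for $1\le a\le h$, are merely exchanged with each other. So the new injection is
$$q'=(x_h\ y_h)\circ q .$$
Points of mode $2$ outside $I$ keep their colors, and $x_h,y_h$ are consecutive integers. An outer wall could therefore change status only if its two points were neighbors with images $x_h,y_h$. The maximality of $h$ excludes this, so we obtain a frame.

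The formula for $q'$ shows that the new frame has the same $h$, that its two paths are not parallel, and that a second swap restores the original frame.

Exchanged points outside $I$ have equal modes, so each path keeps its type. At most one of $x_h,y_h$ is a start. Thus at most one start moves, and it moves to an adjacent integer that was not a start. The numbering of the paths is unchanged, while the two endpoints are exchanged. ∎

For example, let $I=\{6,7\}$ and let $q$ have values $3\,2\,6\,7\,4$, with no colors. The paths are $1\to3\to6$ and $5\to4\to7$, and $h=1$. On the underlying injection, the swap gives the values $4\,2\,6\,7\,3$ and the paths $1\to4\to7$ and $5\to3\to6$.

Put $G_t=\{j\in[k-1]:t_j=t_{j+1}\}$. Let $D_t(\sigma)$ be the set of $j\in G_t$ such that either $\tau_j$ is even and $\sigma(j)>\sigma(j+1)$, or $\tau_j$ is odd and $\sigma(j)<\sigma(j+1)$.

**Lemma 8.** *If $D_t(\sigma)=D_t(\sigma')$, then a sequence of at most $\binom k2$ swaps, depending only on $\sigma$ and $\sigma'$, gives a sign-preserving bijection $F(t,\sigma)\to F(t,\sigma')$.*

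*Proof.* If $\sigma\ne\sigma'$, take the least $i$ such that $\sigma$ and $\sigma'$ order the two indices $\sigma^{-1}(i),\sigma^{-1}(i+1)$ differently. By hypothesis these indices are not of the form $j,j+1$ with $j\in G_t$. So the corresponding paths are not parallel in any frame of $F(t,\sigma)$ or $F(t,s_i\sigma)$, and the swap at $i$ is a bijection between these sets.

Moreover, $D_t(s_i\sigma)=D_t(\sigma)$, and the number of pairs ordered differently from $\sigma'$ decreases by one. Repeat. ∎

For $D\subseteq G_t$ we fix a permutation $\sigma_{t,D}$ with $D_t(\sigma_{t,D})=D$. Take the one that has no descents outside $G_t$ and arises from the identity by reversing disjoint intervals.

### 5.2 Closures

A closure describes how the paths are joined into cycles. Fix $t$ and $\nu$. Put $\theta_j=\tau_j$ if $\nu=0$, and $\theta_j=\tau_j+1$ otherwise. Thus $\theta_j$ counts all twisted points of path $j$, and $\theta_j=\lambda_j$ when $\rho=2$. The *weight* of a set of indices is the sum of their $\lambda_j$.

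A *closure* $c$ consists of the following data.

1. A permutation $\varphi\in\mathfrak S_k$.
2. Colors on cycles of $\varphi$. If $\nu=2$, every cycle is colored. Otherwise exactly the cycles containing an index of colored type are colored. The color of a cycle must agree with every colored type on it.
3. A set of disjoint marked *reduced bands*. A reduced band is a family of disjoint pairs $\{j,j+1\}$ with $j\in G_t$, lying on uncolored cycles and permuted cyclically by $\varphi$. The sums of $\lambda_j$ and of $\theta_j$, with one term per pair, must both be odd.

Red cycles must have odd weight. Uncolored cycles outside the marked reduced bands must have even weight. The sign is given by (2), with the parity of a cycle read from its weight. Switching a marked pair, that is, exchanging $\varphi(j)$ and $\varphi(j+1)$, again reverses the sign.

Define keys on $[k]$ by (3), using mode $\nu$ and replacing $\pi,n$ by $\varphi,k$. Let $\sigma_c\in\mathfrak S_k$ have the same relative order as these keys. Put
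$$X_1^\nu=\bigsqcup_t\{(Q,c):c\text{ is a closure for }t,\ Q\in F(t,\sigma_c)\}.$$

**Lemma 9.** *There is a link $X_0^\nu\rightleftharpoons X_1^\nu$.*

*Proof.* Take a configuration in $X_0^\nu$ and delete the arrows leaving $I$. Keeping the colors determined outside $I$ and the marked bands disjoint from $I$ gives a frame $Q\in F(t,\sigma)$. Define $\varphi$ by letting $\pi$ send the end of path $j$ to the start of path $\varphi(j)$.

The cycles of $\pi$ that meet $I$ correspond to the cycles of $\varphi$, with length corresponding to weight. Transfer their colors to $\varphi$. Since the starts increase with their indices, having no inner drop is equivalent to $\sigma=\sigma_c$.

Consider a marked band that meets $I$. Each of its rungs lies inside $I$ or outside $I$. Deleting the arrows leaving $I$ therefore cuts the band into pairs of parallel paths, and their indices form a reduced band. Conversely, a reduced band all of whose pairs index parallel paths glues to a band.

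This identifies $X_0^\nu$, with its signs, with the set of $(Q,c)\in X_1^\nu$ in which every marked pair indexes parallel paths.

For any other element, take the first marked pair $\{j,j+1\}$ whose paths are not parallel. Since marks are present, $\nu\le1$, and so $\sigma_c$ equals $\varphi$ or $k+1-\varphi$. Hence $\{\sigma_c(j),\sigma_c(j+1)\}=\{i,i+1\}$ for some $i$. Switch this pair in $c$ and apply the swap at $i$ to $Q$.

By Lemma 7 the result lies in $X_1^\nu$. It has the opposite sign and the same first nonparallel marked pair. So these elements cancel. ∎

Applying Lemma 8 to the frame, with $\sigma=\sigma_c$, gives a sign-preserving bijection from $X_1^\nu$ to
$$X_2^\nu=\bigsqcup_t\ \bigsqcup_{D\subseteq G_t}F(t,\sigma_{t,D})\times\{c:D_t(\sigma_c)=D\}.$$
Let $C^\nu(t,S)$ be the signed set of closures with $D_t(\sigma_c)\subseteq S$, and put
$$X_3^\nu=\bigsqcup_t\ \bigsqcup_{S\subseteq D\subseteq G_t}(-1)^{|D\setminus S|}\,F(t,\sigma_{t,D})\times C^\nu(t,S).\tag{7}$$
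If $D_t(\sigma_c)\ne D$, toggle the membership in $S$ of the least element of $D\setminus D_t(\sigma_c)$. This cancels all such elements and gives $X_2^\nu\rightleftharpoons X_3^\nu$.

### 5.3 Necklaces

A *primitive necklace* is a rotation class of nonempty words that are not proper powers. We use the bijection of Gessel and Reutenauer [6] in the form given by Steinhardt [4], and recall its proof.

Partition $[k]$ into intervals, called *letters*, and declare each letter increasing or decreasing. Consider the permutations $\varphi$ that are monotone on every letter in the declared direction. The *itinerary* of $j$ is the sequence of letters containing $j,\varphi(j),\varphi^2(j),\dots$. A *packet* is a class of indices with the same itinerary.

**Lemma 10.** *Packets are intervals, and $\varphi$ maps each packet monotonically onto a packet. Each orbit of packets spells a primitive necklace, to which we assign the common packet size as multiplicity. This is a bijection from the permutations under consideration to the multisets of primitive necklaces in which each letter occurs as many times as its size.*

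*The first-return map on a packet is the identity if its necklace has an even number of decreasing letters, and the reversal otherwise.*

*Proof.* Order sequences of letters by their first difference, reversing the comparison if the common prefix has an odd number of decreasing letters. By monotonicity, the itinerary of $j$ weakly increases with $j$. So packets are intervals. Itineraries are purely periodic, so $\varphi$ maps each packet onto the packet with the shifted itinerary.

Conversely, given a multiset, list in this order the periodic sequences arising from the rotations of its distinct necklaces. Allot them consecutive intervals whose sizes are the multiplicities. Map each interval onto that of the shifted sequence, in the direction of its first letter. The resulting permutation is monotone as required, and it is the only one giving this multiset. The last assertion follows by composing the monotone maps. ∎

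Both directions take polynomial time, since two sequences with periods at most $k$ are equal if their first $2k$ terms agree.

Now fix $t$ and $S\subseteq G_t$. Form letters by keeping $j$ and $j+1$ together exactly when $j\in G_t\setminus S$. Each letter has a single type. For a necklace $\ell$, let $\lambda(\ell)$ (its weight) and $\theta(\ell)$ be the sums of $\lambda$ and $\theta$ over its letters. Call $\ell$ *plain* if it has no letter of colored type.

Let $N(t,S)$ be the set of multisets as in Lemma 10 such that

- no necklace contains both a red and a blue letter;
- every necklace containing a red letter has odd weight and multiplicity one;
- every plain necklace has even weight.

The sign is $(-1)^b$, where $b$ is the total weight, with multiplicity, of the necklaces containing a blue letter. This signed set does not depend on $\nu$.

**Lemma 11.** *There is a link $C^\nu(t,S)\rightleftharpoons N(t,S)$.*

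*Proof.* The condition $D_t(\sigma_c)\subseteq S$ says that $\sigma_c$ increases on letters with even $\tau$ and decreases on letters with odd $\tau$. Order necklaces lexicographically by their least rotations.

*Case $\nu\le1$.* The condition says that $\varphi$ increases on letters with even $\theta$ and decreases on letters with odd $\theta$. So Lemma 10 applies.

First cancel the closures that have a marked pair meeting two letters, by switching the first such pair. The two values are consecutive, so monotonicity on each letter is preserved.

In a remaining closure, the two members of each marked pair have the same itinerary. A marked reduced band therefore winds some number $e$ of times around a single plain necklace $\ell$. Both $e\lambda(\ell)$ and $e\theta(\ell)$ are odd. In particular the return map is a reversal, so $e\le2$, and hence $e=1$. The pairs are then fixed by the reversal, so they are the middle pairs of packets of even size.

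Now let $\ell$ be any plain necklace of odd weight that occurs. If $\theta(\ell)$ were even, or the multiplicity of $\ell$ were odd, then $\ell$ would give an uncolored cycle of odd weight. By the previous paragraph that cycle could not be marked, which is forbidden.

So $\theta(\ell)$ is odd and the multiplicity is even. All cycles over $\ell$ then have weight $2\lambda(\ell)$, and the middle pairs form a reduced band consisting of one cycle. This band may be marked or unmarked. Toggling the mark for the first such $\ell$ cancels all closures in which a plain necklace of odd weight occurs.

The survivors have no marks, and their colors are forced by $t$. Colors occur only when $\theta=\lambda$. By Lemma 10, all cycles over a red necklace therefore have odd weight exactly when the necklace has odd weight and multiplicity one. The number of blue cycles of odd weight is congruent modulo $2$ to the total blue weight. So the survivors form $N(t,S)$, with the correct signs.

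*Case $\nu=2$.* There are no marks, and $\theta=\lambda$. Monotonicity of $\sigma_c$ on a letter means two things. First, the red indices form an initial segment of the letter if $\tau$ is even, and a final segment if $\tau$ is odd. Second, on each of the red and blue parts, $\varphi$ decreases if $\theta$ is odd and increases if $\theta$ is even.

For each choice of the sizes of these parts, apply Lemma 10 with the parts as letters. Taken together, these bijections identify $C^2(t,S)$ with the pairs $(M_{\rm red},M_{\rm blue})$ of multisets of primitive necklaces in the original letters such that

- each letter occurs in the union as many times as its size;
- $M_{\rm red}$ has no blue letter and $M_{\rm blue}$ has no red letter;
- the necklaces of $M_{\rm red}$ are distinct and have odd weight.

The sign is $-1$ raised to the total weight of $M_{\rm blue}$.

If the union contains a plain necklace of odd weight, take the first one. If it occurs in $M_{\rm red}$, move it to $M_{\rm blue}$. Otherwise move one copy from $M_{\rm blue}$ to $M_{\rm red}$. This is a sign-reversing involution.

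In a surviving pair, $M_{\rm red}$ consists exactly of the necklaces with a red letter. Taking the union is therefore a sign-preserving bijection from the survivors to $N(t,S)$. ∎

Define $X_4$ by replacing $C^\nu(t,S)$ with $N(t,S)$ in (7). This completes the chain (6). Every state has polynomial size. Each move uses only sorting, tracing paths and cycles, and $O(k^2)$ swaps, so it takes polynomial time.

### 5.4 The size bound

Each of $X_0^\nu,X_1^\nu,X_2^\nu,X_4$ embeds in $X_3^\nu$. It suffices to bound $\sum_J|B^\nu|$ and $\sum_J|X_3^\nu|$.

Call a cycle *special* if it has odd length, or if, after its points are relabeled increasingly as $1,\dots,2d$, it permutes the pairs $\{1,2\},\dots,\{2d-1,2d\}$. For an injection or permutation $q$, put
$$W(q)=2^{\#\{\text{special cycles of }q\}}.$$
Once the modes are fixed, a special cycle has at most two possible decorations: red or blue if it is colored, and marked or unmarked otherwise. Every other cycle has one. The set of marked points determines the marked rungs and bands. Thus the cycles of $q$ can be decorated in at most $W(q)$ ways.

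Let $A(x)=\sum_j|\mathcal O_j|x^j/j!$. There are at most $2^dd!$ special cycles on $2d$ given points. The exponential formula gives, coefficientwise,
$$\sum_n\frac{x^n}{n!}\sum_{\pi\in\mathfrak S_n}W(\pi)\;\le\;\frac{A(x)}{1-x}\,\exp\Big(\sum_{d\ge1}\frac{2^dd!}{(2d)!}x^{2d}\Big).$$
The coefficients of $A(x)/(1-x)$ are increasing, and they are $O(\sqrt n)$ by (1). The last factor has nonnegative coefficients and converges at $x=1$. So $\sum_{\pi\in\mathfrak S_n} W(\pi)=O(\sqrt n\,n!)$.

Each injection $q:[n]\setminus I\to[n]$ extends to $k!$ permutations $\pi$, all with $W(\pi)\ge W(q)$. Hence
$$\Omega:=\sum_qW(q)=O\big(\sqrt n\,n!/k!\big).\tag{8}$$

An element of $B^\nu$ is determined by $q$, the decorations of its cycles, and a label (red, blue, marked or neither) on each path. Indeed, the absence of inner drops then determines $\pi$ on $I$. Each element occurs for at most $2^{k+1}$ sets $J$, since at most $k+1$ walls are not outer. Thus
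$$\sum_J|B^\nu|\le2^{k+1}4^k\,\Omega .$$

Let $F^*(t,\sigma)$ be the set of loose frames with given $t$ and $\sigma$. We claim that
$$D_t(\sigma')\subseteq D_t(\sigma)\quad\Longrightarrow\quad|F^*(t,\sigma)|\le|F^*(t,\sigma')|.\tag{9}$$
Suppose $F^*(t,\sigma)$ is nonempty. The one-point paths are exactly the paths that start in $I$. They have consecutive indices and a common type with twist $0$, and $\sigma$ increases on their indices. By hypothesis $\sigma'$ also increases there.

Redirect the last arrow of each longer path $j$ to $m+\sigma'(j)$, and let the unused points of $I$ be the one-point paths. This is an injection into $F^*(t,\sigma')$, which proves (9).

We now count the choices in (7).

- There are at most $3^k$ pairs $S\subseteq D$.
- Given $t$ and $\sigma$, at most $2^k$ closures have $\sigma_c=\sigma$. Such a closure is determined by its marked indices if $\nu\le1$, and by its red indices if $\nu=2$.
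- There are at most $2^k\Omega$ loose frames, and each is a frame for at most $2^{k+1}$ sets $J$.

In (7) we always have $D_t(\sigma_c)\subseteq D$. So (9) gives
$$\sum_J|X_3^\nu|\;\le\;2^{k+1}3^k\sum_t\sum_c|F^*(t,\sigma_c)|\;\le\;2^{k+1}\cdot3^k\cdot2^k\cdot2^k\,\Omega\;=\;2\cdot24^k\,\Omega .$$
Together with (8), this proves Proposition 4 and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Let $n$ be odd. Run only the pass $\rho=1$, and take the configurations to be the $n$-cycles, all positive and without marks or colors. Frames are now required to have no cycles, and closures are the $k$-cycles $\varphi$. Then $B^\nu=X_0^\nu=X_1^\nu$. Lemmas 7 and 8 and the constructions of $X_2^\nu$ and $X_3^\nu$ are unchanged.

By Lemma 10, a $k$-cycle that is monotone on the letters winds once or twice around a primitive necklace. Its weight is the odd number $n$, so it winds once. Hence $C^\nu(t,S)$ is in bijection with the set of single primitive necklaces in which each letter occurs as many times as its size. This set does not depend on $\nu$, so it can replace $N(t,S)$.

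The proof of Proposition 5 now gives a network between the $n$-cycles with descent set $J$ and the $n$-cycles with ascent set $J$. The estimates of Section 5.4 hold with $n!/k!$ in place of $\Omega$, so the total size is $O(n\cdot n!)$. There are $(n-1)!$ inputs. Lemma 3 gives the bijection, with $O(n^2)$ moves on average. ∎

## References

1. R. M. Adin, P. Hegedűs and Y. Roichman, *Descent set distribution for permutations with cycles of only odd or only even lengths*, Algebraic Combinatorics 9 (2026), 161–182.
2. S. Elizalde, *A bijection for descent sets of permutations with only even and only odd cycles*, arXiv:2503.09972.
3. R. M. Adin, S. Elizalde, P. Hegedűs and Y. Roichman, *Descent sets of permutations with only even or only odd cycle lengths*, Proceedings of FPSAC 2026, Séminaire Lotharingien de Combinatoire.
4. J. Steinhardt, *Permutations with ascending and descending blocks*, Electronic Journal of Combinatorics 17 (2010); arXiv:0908.4347.
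5. R. M. Adin, S. Elizalde, I. M. Gessel and Y. Roichman, *Shuffles of permutations in cycle form*, arXiv:2611.15723.
6. I. M. Gessel and C. Reutenauer, *Counting permutations with given cycle structure and descent set*, Journal of Combinatorial Theory, Series A 64 (1993), 189–215.
7. A. M. Garsia and S. C. Milne, *A Rogers–Ramanujan bijection*, Journal of Combinatorial Theory, Series A 31 (1981), 289–339.
8. I. Fischer and M. Konvalinka, *A bijective proof of the ASM theorem, Part I: the operator formula*, Electronic Journal of Combinatorics 27 (2020).
9. S. Elizalde, *Descent sets of cyclic permutations*, Advances in Applied Mathematics 47 (2011); arXiv:0906.2795.
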